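\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Schwarz lemmas of odd order for univalent functions,\\[2mm]
critical values and Teichm\"uller disks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} For every odd $n\ge3$ we construct a polynomial $P_n=b_{n-1}+\cdots$ in the coefficients of a univalent function $g(z)=z+b_1/z+\cdots$ whose region of values is exactly the closed disk of radius $2/n$. Such polynomials were known for even $n$ (Grunsky) and for $n=3$ (Schiffer). The proof shows that a family of Grunsky inequalities for $\sqrt{g-w}$, classical for omitted values $w$, also holds at the critical points of the functional, omitted or not. As a consequence, on every bounded plane domain the Teichm\"uller disk of $(w-w_0)^d\,dw^2$ is a holomorphic retract of Teichm\"uller space, even when $d$ is odd.
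\end{quote}

\section{Results: the coefficient problem}

Let $\D$ be the unit disk and $\Delta:=\{z\in\C:|z|>1\}$. Let $\Sigma$ be the class of univalent functions
$$g(z)=z+\frac{b_1}{z}+\frac{b_2}{z^2}+\cdots,\qquad z\in\Delta .$$
For $0\le k<1$ let $\Sigma_k$ consist of those $g\in\Sigma$ which have a quasiconformal extension to $\C$ with complex dilatation bounded by $k$, and put $\Sigma_1:=\Sigma$. We give $b_\nu$ the weight $\nu+1$.

For holomorphic self-maps of $\D$, Schur's algorithm provides a sharp Schwarz lemma of every order, and Rogosinski's lemma follows from the second of these. Roth and Schlei{\ss}inger \cite{RS} found the univalent version of Rogosinski's lemma by means of the Loewner equation, and related regions of values were determined in \cite{KS,GP}. We ask for the univalent version of the Schwarz lemma of \emph{arbitrary} order $n$. The natural extremal functions are
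$$s_t(z):=z\,(1+tz^{-n})^{2/n}=z+\frac{2t}{n}\,z^{1-n}+\cdots,\qquad |t|\le 1 .$$
For $|t|=1$ they omit a regular star with $n$ rays.

The obvious guess $|b_{n-1}|\le 2/n$ is true for $n=2$ and, by a theorem of Schiffer \cite{Sch}, for $n=3$. It is false for $n=4$ \cite{GS55} and for $n=5$ \cite{Kub}; see also \cite[Chapter 4]{Dur}. For even $n$ it can be repaired by adding lower order terms. Indeed, the diagonal Grunsky coefficient of weight $n$ has the form $b_{n-1}+\cdots$ and is bounded by $2/n$ \cite{Gru}. For odd $n\ge5$ there is Jenkins' bound $|b_{n-1}|\le 2/n$, which assumes $b_1=\dots=b_{(n-3)/2}=0$ \cite{Jen}. We know of no earlier repair that is valid on all of $\Sigma$.

\begin{theorem}\label{thm:1}
Let $n\ge3$ be odd. There is an explicit polynomial
$$P_n=b_{n-1}+Q_n(b_1,\dots,b_{n-3})$$
with rational coefficients, homogeneous of weight $n$, such that
$$\{P_n(g):g\in\Sigma_k\}=\Big\{v\in\C:|v|\le\frac{2k}{n}\Big\},\qquad 0\le k\le1 .$$
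On $\Sigma$, the equality $|P_n(g)|=2/n$ holds only for $g=s_t$ with $|t|=1$.
\end{theorem}

The polynomial is defined in \eqref{eq:Pn} below. The case $n=3$ is Schiffer's inequality, and the next two cases are
\begin{equation}\label{eq:57}
|b_4+b_1b_2|\le\frac25,\qquad
\Big|b_6+b_1b_4+2b_2b_3+\frac{19}{20}\,b_1^2b_2\Big|\le\frac27 .
\end{equation}
Every monomial of $Q_n$ contains a factor of weight less than $n/2$, so Theorem \ref{thm:1} contains Jenkins' bound. Every monomial also contains a factor of odd weight. Hence the original guess is correct for the first nonzero coefficient of even index, whatever the coefficients of odd index are.

\begin{corollary}\label{cor:even}
If $g\in\Sigma_k$ and $b_2=b_4=\dots=b_{2m-2}=0$, then $|b_{2m}|\le 2k/(2m+1)$. This is sharp for every $m\ge1$ and every $k$.
\end{corollary}

Theorem \ref{thm:1} comes from a more general result. From now on $n=2m+1\ge 3$. For $g\in\Sigma$ and \emph{any} $w\in\C$, the odd function
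$$h_w(\zeta):=\sqrt{g(\zeta^2)-w}=\zeta+O(1/\zeta)$$
is holomorphic for large $|\zeta|$. Define $\gamma_{jl}(w)$ and $L_j(w)$ by
$$\log\frac{h_w(\zeta)-h_w(\eta)}{\zeta-\eta}=-\sum_{j,l\ge1}\gamma_{jl}(w)\,\zeta^{-j}\eta^{-l},
\qquad \frac1{h_w(\zeta)}=\sum_{j\text{ odd}}L_j(w)\,\zeta^{-j}.$$
Give $w$ the weight $1$. For odd $j$ and $l$, both $\gamma_{jl}$ and $L_j$ are homogeneous polynomials in $w,b_1,b_2,\dots$ with rational coefficients, of weights $(j+l)/2$ and $(j-1)/2$ respectively. For $g(z)=z+1/z$, the $L_j$ are the Legendre polynomials in $w/2$.

For a complex vector $x=(x_1,x_3,\dots,x_n)$ put
\begin{align*}
\Pi(w)&:=\sum jl\,x_jx_l\,\gamma_{jl}(w), & L(w)&:=\sum j\,x_jL_j(w),\\
T(\zeta)&:=\sum\big(x_j\zeta^j+\overline{x_j}\,\zeta^{-j}\big), & \|x\|^2&:=\sum j\,|x_j|^2,
\end{align*}
where the sums run over odd indices up to $n$. We call $x$ \emph{admissible} if $x_n\neq0$ and $T'$ has $2n$ distinct zeros on the unit circle. This is an open condition, and $(0,\dots,0,1)$ satisfies it. For admissible $x$ the polynomial $L$ has degree $m$. We shall see that
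\begin{equation}\label{eq:square}
\Pi'(w)=-\tfrac12L(w)^2 .
\end{equation}

If $g$ omits $w$, then $h_w$ is univalent in $\Delta$, and Grunsky's inequality gives $|\Pi(w)|\le\|x\|^2$. The drawback is that one does not know from the coefficients which values are omitted. The next theorem replaces the omitted values by points that can be computed from $b_1,\dots,b_{m-1}$.

\begin{theorem}\label{thm:crit}
Let $x$ be admissible and $g\in\Sigma$. Then
$$\Re\Pi(w)\le\|x\|^2\qquad\text{at every zero $w$ of $L$,}$$
whether or not $g$ omits $w$. Equality holds at $w$ if and only if $T=F(h_w)$ near $\infty$ for some odd polynomial $F$. This happens for at most one point $w$.
\end{theorem}

\begin{corollary}\label{cor:crit}
Let $g\in\Sigma_k$ with $0\le k\le1$. Then $|\gamma_{nn}(w)|\le k/n$ at every zero $w$ of $L_n$.
\end{corollary}

For $n=5$ the corollary says that
\begin{equation}\label{eq:lens}
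\Big|\,b_4+b_1b_2\pm\frac{4}{15\sqrt3}\,b_1^{5/2}\Big|\le\frac{2k}5
\end{equation}
for both signs. So for given $b_1$ the Grunsky coefficient $b_4+b_1b_2$ lies in a lens. For general $n$, the polynomial of Theorem \ref{thm:1} is
\begin{equation}\label{eq:Pn}
P_n(g):=\frac2m\sum_{\nu=1}^m\gamma_{nn}(w_\nu),
\end{equation}
where $w_1,\dots,w_m$ are the zeros of $L_n$, listed with multiplicity.

The same average works for stars that are not regular. By an \emph{$n$-star} we mean a union of $n$ segments of arbitrary positive lengths which issue from one point, consecutive segments forming the angle $2\pi/n$.

\begin{theorem}\label{thm:star}
Suppose that $g_0\in\Sigma$ maps $\Delta$ onto the complement of an $n$-star. Then there is an admissible $x$ with the following property. The mean value $P(g)$ of $\Pi$ over the $m$ zeros of $L$ is a polynomial in $b_1,\dots,b_{n-1}$, and
$$\Re P(g)<\Re P(g_0)=\|x\|^2\qquad\text{for all }g\in\Sigma\setminus\{g_0\}.$$
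\end{theorem}

Thus every $n$-star gives a boundary point of the region of values of $(b_1,\dots,b_{n-1})$ which is exposed by an explicit polynomial.

\begin{remark}[The principle of optimality]
The proof of Theorem \ref{thm:crit} enlarges the omitted set of $g$ along the trajectories of $dT^2$. In the language of the Loewner equation, it continues $g$ by the controls which are optimal for the functional. Compare the use of the principle of optimality in \cite{RS}, and the role of trajectories in Teichm\"uller's and Jenkins' coefficient theorems \cite{Jen}. Inequalities with branch points at omitted values are classical; see in particular Garabedian and Schiffer \cite{GS67}. The new step is topological. The enlarged omitted set joins all $n$ valleys of the polynomial $\Pi$, and the Riemann--Hurwitz formula then controls all its critical values.
\end{remark}

\begin{remark}
These results describe only part of the boundary of the region of values of $(b_1,\dots,b_{n-1})$. In particular, they do not determine $\max|b_4|$ on $\Sigma$, a problem studied in \cite{Kub} under reality conditions on the coefficients.
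\end{remark}

\section{Results: Teichm\"uller disks}

Let $X\subset\C$ be a bounded domain and $M(X)$ the open unit ball of $L^\infty(X)$. The Teichm\"uller space $\mathcal T(X)$ is the quotient of $M(X)$ by Teichm\"uller equivalence; see \cite{Leh}. If $X$ is simply connected, it is the universal Teichm\"uller space. An integrable holomorphic quadratic differential $\varphi\ne0$ on $X$ generates the Teichm\"uller disk
$$\tau_\varphi:\D\to\mathcal T(X),\qquad \tau_\varphi(t):=\big[\,t\,|\varphi|/\varphi\,\big].$$
This disk is a \emph{holomorphic retract} if $u\circ\tau_\varphi=\mathrm{id}$ for some holomorphic $u:\mathcal T(X)\to\D$. In that case the Carath\'eodory and Teichm\"uller distances agree on it.

For surfaces of finite type, Kra \cite{Kra} proved that $\tau_\varphi$ is a retract if all zeros of $\varphi$ have even order. Markovic \cite{Mar} found disks which are not retracts. Gekhtman and Markovic \cite{GM} conjectured that, in finite type, a zero of odd order away from the punctures always prevents a retraction, and they proved this in dimension two. See \cite{LS,AANZ} for recent work on the conjecture. For plane domains we show that zeros of every odd order occur in retracts.

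\begin{theorem}\label{thm:retract}
Let $X\subset\C$ be a bounded domain, $w_0\in\C$, and $d\ge0$ an integer. Then the Teichm\"uller disk generated by $(w-w_0)^d\,dw^2$ is a holomorphic retract of $\mathcal T(X)$.
\end{theorem}

Taking $X=f(\D)$, we obtain a retract for each function in the class studied in \cite{RS} and for each order $d$.

\begin{corollary}
Let $f:\D\to\D$ be univalent with $f(0)=0$, and let $d\ge0$. Then $f^d(f')^2\,dz^2$ generates a holomorphic retract of the universal Teichm\"uller space.
\end{corollary}

\begin{remark}
For $f(z)=z$ and odd $d=n-2$, the retraction is simply $\frac n2P_n$. For $d=1$ this is Schiffer's functional $\frac32b_2$. Already in that case the Grunsky operator of $g$ does not suffice: K\"uhnau \cite{Kue} showed that the Grunsky norm of $s_t$ is smaller than $|t|$.

Krushkal \cite{Kru} has asserted that the two distances agree on the whole universal Teichm\"uller space. We make no use of that assertion. Lin and Markovic \cite{LM} proved that the distances differ on every Teichm\"uller space of dimension at least two, with at most seven exceptions. Theorem \ref{thm:retract} applies to all bounded plane domains, including those covered by their result. It does not classify the retracts.
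\end{remark}

\section{Proofs: the coefficient problem}

Throughout, $\oint$ denotes integration over a large positively oriented circle.

\subsection{The basic inequality}

We use the area principle in a form which does not depend on the coordinate at $\infty$.

\begin{lemma}\label{lem:area}
Let $H$ be univalent in $\Delta$ with a simple pole at $\infty$. Let $S$ be a Laurent polynomial which is real on the unit circle, and let $F$ be a polynomial with $F(H)-S\to0$ at $\infty$. Then
$$\Re\frac1{2\pi i}\oint\big(F(H)-S\big)\,dS\le0,$$
with equality if and only if $F(H)=S$.
\end{lemma}

\begin{proof}
Write
$$S=\sigma_0+\sum_{j\ge1}\big(\sigma_j\zeta^j+\overline{\sigma_j}\zeta^{-j}\big),\qquad
F(H)=\sigma_0+\sum_{j\ge1}\big(\sigma_j\zeta^j+y_j\zeta^{-j}\big).$$
For $r>1$, the integral of $|F'|^2$ over the interior of the curve $H(\{|\zeta|=r\})$ equals $\pi\sum j\big(|\sigma_j|^2r^{2j}-|y_j|^2r^{-2j}\big)$. It is nonnegative, so $\sum j|y_j|^2\le\sum j|\sigma_j|^2$.

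The normalized contour integral in the lemma equals $\sum j\sigma_j(y_j-\overline{\sigma_j})$. Twice its real part is
$$\sum j\big(|y_j|^2-|\sigma_j|^2-|y_j-\overline{\sigma_j}|^2\big)\le-\sum j\,|y_j-\overline{\sigma_j}|^2 .$$
Both claims follow.
\end{proof}

Fix $g\in\Sigma$ and an admissible $x$. The Faber polynomials $\Phi_j$ of $h_w$ satisfy
\begin{equation}\label{eq:faber}
\Phi_j(h_w(\zeta))=\zeta^j+j\sum_{l\ge1}\gamma_{jl}(w)\,\zeta^{-l};
\end{equation}
see \cite[Chapter 4]{Dur}. Since $h_w$ is odd, $\gamma_{jl}=0$ when $j+l$ is odd, and $\Phi_j$ is odd for odd $j$. Thus $F_w:=\sum x_j\Phi_j$ is odd. It is the only polynomial with $F_w(h_w)-T\to0$ at $\infty$. Comparing coefficients gives
\begin{equation}\label{eq:res}
\Pi(w)-\|x\|^2=\frac1{2\pi i}\oint\big(F_w(h_w)-T\big)\,dT,\qquad
L(w)=\frac1{2\pi i}\oint\frac{dT}{h_w}.
\end{equation}

To prove \eqref{eq:square}, subtract from the series defining $\gamma_{jl}$ the same series with $-\eta$ in place of $\eta$. This gives
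$$\log\left(\frac{h_w(\zeta)-h_w(\eta)}{h_w(\zeta)+h_w(\eta)}\cdot\frac{\zeta+\eta}{\zeta-\eta}\right)=-2\sum_{j,l\text{ odd}}\gamma_{jl}(w)\,\zeta^{-j}\eta^{-l}.$$
Since $\partial_wh_w=-1/(2h_w)$, the $w$-derivative of the left side is $1/(h_w(\zeta)h_w(\eta))$. Hence
\begin{equation}\label{eq:gammaprime}
\gamma_{jl}'=-\tfrac12L_jL_l\qquad(j,l\text{ odd}),
\end{equation}
and \eqref{eq:square} follows.

The leading coefficient of $L_j$ is the number $\lambda_j>0$ given by
\begin{equation}\label{eq:lambda}
\frac1{\sqrt{\xi^2-v}}=\sum_{j\text{ odd}}\lambda_j\,v^{(j-1)/2}\,\xi^{-j}.
\end{equation}
So $L$ has degree $m$, and its leading coefficient does not depend on $g$. By \eqref{eq:square},
\begin{equation}\label{eq:lead}
\Pi(w)=-c\,x_n^2\,w^n+O(|w|^{n-1})\quad\text{with }c>0 .
\end{equation}

\subsection{Enlarging the omitted set}

The function $T$ is real on the unit circle. Since $\zeta^{n+1}T'(\zeta)$ is a polynomial of degree $2n$, admissibility means that all critical points of $T$ in $\C\setminus\{0\}$ are simple and lie on that circle.

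\begin{lemma}\label{lem:arcs}
The set $\{\zeta\in\Delta:\Im T(\zeta)=0\}$ consists of $2n$ disjoint arcs, each joining a critical point of $T$ to $\infty$. Each of the $2n$ directions in which $x_n\zeta^n$ is real is the asymptotic direction of exactly one of these arcs.
\end{lemma}

\begin{proof}
As $T$ has no critical point in $\Delta$, the set is a closed one-dimensional submanifold of $\Delta$. It has exactly $2n$ ends at $\infty$, one in each of the stated directions.

Near a noncritical point of the unit circle, $\{\Im T=0\}$ is just the circle. At each critical point, one further arc crosses the circle. So the set has exactly $2n$ ends on the circle.

No component is a closed curve, and no component has both ends on the circle. Otherwise $\Im T$ would vanish on the boundary of a bounded subdomain of $\Delta$, contrary to the maximum principle. Therefore each of the $2n$ ends on the circle is joined to $\infty$, and this uses all the ends at $\infty$.
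\end{proof}

Let $K:=\C\setminus g(\Delta)$ and
$$E:=K\cup\{g(\zeta^2):\zeta\in\Delta,\ \Im T(\zeta)=0\}.$$
The set $K$ is a continuum, and the image of each arc in Lemma \ref{lem:arcs} accumulates on $K$. Hence $E$ is connected.

\begin{lemma}\label{lem:E}
We have $\Re\Pi(w)\le\|x\|^2$ for all $w\in E$. Equality holds if and only if $F_w(h_w)=T$ near $\infty$, and there is at most one $w\in\C$ with this property.
\end{lemma}

\begin{proof}
If $w\in K$, put $\Omega:=\Delta$. Otherwise $w=g(\zeta_0^2)$, where $\zeta_0$ lies on one of the arcs of Lemma \ref{lem:arcs}. In that case let $\alpha$ be the part of this arc from the unit circle up to and including $\zeta_0$. Since $T$ is odd, $-\alpha$ lies on another of the arcs. Put $\Omega:=\Delta\setminus(\alpha\cup-\alpha)$.

In both cases $\Omega\cup\{\infty\}$ is simply connected, $\Im T=0$ on $\partial\Omega$, and $(g(\zeta^2)-w)/\zeta^2$ has no zero in $\Omega\cup\{\infty\}$. So $h_w$ extends to an odd, zero-free holomorphic function on $\Omega$. This function is univalent. Indeed, $h_w(\zeta)=h_w(\eta)$ implies $\eta=\pm\zeta$, and $h_w(-\zeta)=-h_w(\zeta)\neq h_w(\zeta)$.

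Let $\psi$ map $\Delta$ conformally onto $\Omega$ with $\psi(\infty)=\infty$. The function $S:=T\circ\psi$ has a pole at $\infty$, and its imaginary part tends to $0$ at the unit circle. By reflection, $S$ is a Laurent polynomial which is real on the circle.

Apply Lemma \ref{lem:area} to $H=h_w\circ\psi$, $S$ and $F_w$. The first integral in \eqref{eq:res} is unchanged by the substitution $\psi$. This gives the inequality and its equality case.

Finally, suppose that $F_w(h_w)=T$. Since $F_w$ is odd, $T(\zeta)^2=q(g(\zeta^2))$, where $q(v)=(v-w)R(v)^2$ for some polynomial $R\ne0$. The polynomial $q$ is determined by $g$ and $T$, and $w$ is its only zero of odd order. So $w$ is unique.
\end{proof}

\subsection{Counting critical points and proof of Theorem \ref{thm:crit}}

Let
$$U:=\{w\in\C:\Re\Pi(w)<\|x\|^2\},$$
and let $N$ be the number of components of $U$. Each component $V$ is simply connected, by the maximum principle. The polynomial $\Pi$ maps $V$ properly onto the half-plane $\{\Re v<\|x\|^2\}$, with some degree $d_V\ge1$, and $\sum_Vd_V=n$. By the Riemann--Hurwitz formula, $V$ contains $d_V-1$ critical points of $\Pi$, counted with multiplicity. Hence
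\begin{equation}\label{eq:count}
U\text{ contains exactly $n-N$ of the $n-1$ critical points of }\Pi .
\end{equation}

We claim that every component of $U$ meets $E$. By \eqref{eq:lead}, for large $\rho$ the $n$ sectors which make up
$$\{w:|w|>\rho,\ |\arg(x_n^2w^n)|<\pi/4\}$$
are contained in $U$. Each of them meets $E$, by Lemma \ref{lem:arcs} and because $g(z)/z\to1$ at $\infty$. If $v$ is real and sufficiently negative, then \eqref{eq:lead} also shows that all solutions of $\Pi(w)=v$ lie in these sectors. Every component of $U$ contains such a solution, hence contains a whole sector. This proves the claim.

By Lemma \ref{lem:E}, there are two cases.

\smallskip
\emph{Case I: $E\subset U$.} Since $E$ is connected and meets every component, $N=1$. By \eqref{eq:count}, all critical points of $\Pi$ lie in $U$.

\smallskip
\emph{Case II: $E\setminus U=\{w_*\}$.} Then $F_{w_*}(h_{w_*})=T$ and $\Pi(w_*)=\|x\|^2$. Let $p\ge0$ be the order of $\Pi'$ at $w_*$. A suitable small neighborhood of $w_*$ meets $U$ in exactly $p+1$ connected sectors.

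Every component $V$ of $U$ has $w_*$ in its closure. Otherwise $E\cap\overline V=E\cap V$ would be a nonempty, open and closed subset of $E$ which misses $w_*$. Thus every component contains one of the $p+1$ sectors, and $N\le p+1$. By \eqref{eq:count}, $U$ contains at least $n-1-p$ critical points. These are all the critical points other than $w_*$.

\smallskip
By \eqref{eq:square}, the critical points of $\Pi$ are the zeros of $L$. So in both cases $\Re\Pi(w)\le\|x\|^2$ at every zero $w$ of $L$, and equality forces $F_w(h_w)=T$. Conversely, if $T=F(h_w)$ for a polynomial $F$, then $F=F_w$, and \eqref{eq:res} gives equality. The uniqueness of $w$ is part of Lemma \ref{lem:E}. \qed

\subsection{Proof of Theorem \ref{thm:star}}

We first record a formula. Suppose that $T=\sum f_j\,h_{w_*}^{\,j}$, with the sum over odd $j\le n$. Substitute $\xi=h_{w_*}(\zeta)$ in the second integral in \eqref{eq:res}. Since $h_w=\sqrt{\xi^2-(w-w_*)}$, equation \eqref{eq:lambda} gives
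\begin{equation}\label{eq:Lformula}
L(w)=\sum j\,f_j\,\lambda_j\,(w-w_*)^{(j-1)/2}.
\end{equation}

Let $w_0$ be the center of the star omitted by $g_0$. Choose $\varepsilon$ with $|\varepsilon|=1$ and $\varepsilon^2(w-w_0)^n\ge0$ on the star. Put
$$T(\zeta):=\varepsilon\Big(\sqrt{g_0(\zeta^2)-w_0}\,\Big)^n .$$
This odd function is holomorphic in $\Delta$, has a pole of order $n$ at $\infty$, and has real boundary values. By reflection, it is the function $T$ belonging to a vector $x$ with $x_n=\varepsilon$.

The center $w_0$ has $n$ preimages under $g_0$ on the unit circle. Hence $T$ has $2n$ distinct zeros there. By Rolle's theorem, $x$ is admissible.

The leading coefficient of $L$ does not depend on $g$. By the theorem on symmetric functions, the mean value $P(g)$ is therefore a polynomial in $b_1,\dots,b_{n-1}$. Theorem \ref{thm:crit} gives $\Re P(g)\le\|x\|^2$ on $\Sigma$. For $g=g_0$, formula \eqref{eq:Lformula} shows that $w_0$ is the only zero of $L$. Hence $P(g_0)=\Pi(w_0)=\|x\|^2$.

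Now let $g\in\Sigma$ satisfy $\Re P(g)=\|x\|^2$. Then equality holds in Theorem \ref{thm:crit} at every zero of $L$. So $L$ has a single zero $w_*$, of multiplicity $m$, and $T=\sum f_jh_{w_*}^{\,j}$. By \eqref{eq:Lformula}, $f_j=0$ for $j<n$. Thus $T=\varepsilon h_{w_*}^{\,n}$, which means that $g-w_*=g_0-w_0$. Neither $g$ nor $g_0$ has a constant term, so $g=g_0$. \qed

\subsection{Proof of Corollary \ref{cor:crit} and Theorem \ref{thm:1}}

Take $x=(0,\dots,0,1)$. Then
$$T=\zeta^n+\zeta^{-n},\qquad \Pi=n^2\gamma_{nn},\qquad L=nL_n,\qquad \|x\|^2=n .$$
Theorem \ref{thm:crit} gives $\Re\gamma_{nn}(w_\nu)\le1/n$ at the zeros $w_\nu$ of $L_n$. Replacing $g(z)$ by $e^{i\theta}g(e^{-i\theta}z)$ multiplies the numbers $\gamma_{nn}(w_\nu)$ by $e^{in\theta}$. This proves Corollary \ref{cor:crit} for $k=1$.

The case $k=0$ is trivial, so let $0<k<1$. We argue as in Lehto's majorant principle \cite{Leh}. Let $\mu$ be the dilatation of an extension of $g\in\Sigma_k$, with $\|\mu\|_\infty\le k$. For $t\in\D$ let $g_t=z+O(1/z)$ be the quasiconformal map with dilatation $t\mu/k$. Then $g_t|_\Delta\in\Sigma$ and $g_k|_\Delta=g$. The coefficients $b_\nu(t)$ of $g_t$ are holomorphic in $t$ and vanish at $t=0$.

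The $m$ numbers $n\gamma_{nn}(w_\nu)$ formed for $g_t$ are the roots of a monic polynomial with holomorphic coefficients. If $r(t)$ is their largest modulus, then $\log r$ is subharmonic, and $r\le1$ by the case $k=1$.

As $t\to0$ we have $L_n=\lambda_nw^m+O(t)$, coefficientwise, so $w_\nu=O(|t|^{1/m})$. Similarly $\gamma_{nn}=\text{const}\cdot w^n+O(t)$. Since $n>m$, it follows that $r(t)=O(|t|)$. The maximum principle applied to $\log r(t)-\log|t|$ gives $r(k)\le k$. This proves Corollary \ref{cor:crit}.

We turn to Theorem \ref{thm:1}. The expression \eqref{eq:Pn} is a polynomial with rational coefficients, homogeneous of weight $n$. Corollary \ref{cor:crit} gives $|P_n|\le2k/n$ on $\Sigma_k$. Every $b_\nu$ has weight at least $2$, so the monomials other than $b_{n-1}$ involve only $b_1,\dots,b_{n-3}$.

Our vector $x$ is the one attached to $g_0=s_1$ in the proof of Theorem \ref{thm:star}, and $P_n=2P/n^2$. Hence $P_n(s_1)=2/n$, so $b_{n-1}$ has coefficient $1$ and $P_n(s_t)=2t/n$. The equality statement follows from Theorem \ref{thm:star} after a rotation.

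Finally, for $|t|<1$ the function $s_t$ extends to $\D$ by $z(1+t|z|^n/z^n)^{2/n}$. This extension has dilatation $t|z|^{n-2}/z^{n-2}$. So $s_t\in\Sigma_k$ for $|t|\le k$, and the whole disk of radius $2k/n$ is attained. The same functions show that Corollary \ref{cor:even} is sharp. \qed

\subsection{The cases $n=5$ and $n=7$}

For $w=0$, the relevant Faber polynomials are
$$\Phi_5(\xi)=\xi^5-\tfrac52b_1\xi,\qquad \Phi_7(\xi)=\xi^7-\tfrac72b_1\xi^3-\tfrac72b_2\xi .$$
By \eqref{eq:faber},
$$2\gamma_{55}(0)=b_4+b_1b_2,\qquad 2\gamma_{77}(0)=b_6+b_1b_4+2b_2b_3+\tfrac54b_1^2b_2 .$$
Moreover,
$$L_5=\tfrac38w^2-\tfrac12b_1,\qquad L_7=\tfrac5{16}w^3-\tfrac34b_1w-\tfrac12b_2,$$
and \eqref{eq:gammaprime} gives $2\gamma_{nn}(w)=2\gamma_{nn}(0)-\int_0^wL_n^2$.

At the zeros $w=\pm2\sqrt{b_1/3}$ of $L_5$ we have $\int_0^wL_5^2=\frac2{15}b_1^2w$. This proves \eqref{eq:lens} and the first inequality in \eqref{eq:57}.

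For the cubic $w^3-\alpha w-\beta$, Newton's identities show that the sum of $\int_0^w(v^3-\alpha v-\beta)^2\,dv$ over its three zeros $w$ equals $\alpha^2\beta$. Take $\alpha=\frac{12}5b_1$ and $\beta=\frac85b_2$. Then the mean of $\int_0^wL_7^2$ over the zeros of $L_7$ is $\frac3{10}b_1^2b_2$. This gives the second inequality in \eqref{eq:57}.

\section{Proofs: Teichm\"uller disks}

We prove Theorem \ref{thm:retract}. After an affine change of variable we may assume that $w_0=0$ and $X\subset\D$. Put
$$n:=d+2,\qquad \mu_0(z):=\frac{|z|^d}{z^d}.$$
For odd $n$ let $P_n$ be the polynomial of Theorem \ref{thm:1}. For even $n$ let $P_n$ be the diagonal Grunsky coefficient of $g$ of weight $n$. In both cases $|P_n|\le2/n$ on $\Sigma$, and $P_n-b_{n-1}$ has no constant or linear terms.

For $\mu\in M(X)$ and $t\in\D$ let $g^{\mu,t}=z+O(1/z)$ be the quasiconformal map of $\C$ whose dilatation is
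$$\mu\ \text{ on }X,\qquad t\mu_0\ \text{ on }\D\setminus X,\qquad 0\ \text{ elsewhere}.$$
Define
$$G(\mu,t):=\frac n2\,P_n\big(g^{\mu,t}|_\Delta\big).$$
This function is holomorphic, with $|G|\le1$ and $G(0,0)=0$. So it takes values in $\D$.

The function $G$ depends on $\mu$ only through its class in $\mathcal T(X)$. Indeed, suppose that $\mu$ and $\nu$ are Teichm\"uller equivalent. Then there is a quasiconformal self-map $\chi$ of $\C$ which is the identity outside $X$ and pulls $\mu$ back to $\nu$; see \cite{EM}. Hence $g^{\nu,t}=g^{\mu,t}\circ\chi$, and the two maps agree on $\Delta$.

We now eliminate the variable $t$ by iteration. Put
$$u_0:=0,\qquad u_{j+1}(\mu):=G\big(\mu,u_j(\mu)\big).$$
Each $u_j$ is a holomorphic map $\mathcal T(X)\to\D$ which vanishes at the base point. Let $U_j(t):=u_j(t\mu_0|_X)$.

For the normalized map with small dilatation $\nu$ supported in $\overline\D$, the standard first variation formula reads
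$$b_{n-1}=\frac1\pi\iint_\D\nu(z)\,z^{n-2}\,dA(z)+O(\|\nu\|_\infty^2).$$
All other coefficients are $O(\|\nu\|_\infty)$. Since $\frac n{2\pi}\iint_\D|z|^{n-2}\,dA=1$, we obtain
$$U_{j+1}'(0)=a+(1-a)\,U_j'(0),\qquad a:=\frac n{2\pi}\iint_X|z|^{n-2}\,dA\in(0,1].$$
Therefore $U_j'(0)\to1$. By the Schwarz lemma and Montel's theorem, $U_j(t)\to t$ for every $t\in\D$.

By Tychonoff's theorem, a subnet of $(u_j)$ converges pointwise to a function $u:\mathcal T(X)\to\overline\D$. Its lift to $M(X)$ is bounded and, by Montel's theorem, holomorphic on every complex line. Hence $u$ is holomorphic. It vanishes at the base point, so it takes values in $\D$. Finally, $u([t\mu_0|_X])=\lim U_j(t)=t$. Thus $u$ is the required retraction. \qed

\begin{thebibliography}{99}\small

\bibitem{AANZ} P.~Apisa, J.~Aygun, D.~Novikov and A.~Zimmer, The converse of Kra's theorem, arXiv:2611.35276.

\bibitem{Dur} P.~L.~Duren, \emph{Univalent Functions}, Springer, 1983.

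\bibitem{EM} C.~J.~Earle and C.~McMullen, Quasiconformal isotopies, in \emph{Holomorphic Functions and Moduli I}, Springer, 1988, 143--154.

\bibitem{GS55} P.~R.~Garabedian and M.~Schiffer, A coefficient inequality for schlicht functions, \emph{Ann. of Math.} 61 (1955), 116--136.

\bibitem{GS67} P.~R.~Garabedian and M.~Schiffer, The local maximum theorem for the coefficients of univalent functions, \emph{Arch. Rational Mech. Anal.} 26 (1967), 1--32.

\bibitem{GM} D.~Gekhtman and V.~Markovic, Classifying complex geodesics for the Carath\'eodory metric on low-dimensional Teichm\"uller spaces, arXiv:1711.04722.

\bibitem{Gru} H.~Grunsky, Koeffizientenbedingungen f\"ur schlicht abbildende meromorphe Funktionen, \emph{Math. Z.} 45 (1939), 29--61.

\bibitem{GP} P.~Gumenyuk and D.~Prokhorov, Value regions of univalent self-maps with two boundary fixed points, arXiv:1703.05835.

\bibitem{Jen} J.~A.~Jenkins, On certain coefficients of univalent functions II, \emph{Trans. Amer. Math. Soc.} 96 (1960), 534--545.

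\bibitem{KS} J.~Koch and S.~Schlei{\ss}inger, Value ranges of univalent self-mappings of the unit disc, \emph{J. Math. Anal. Appl.} 433 (2016), 1772--1789.

\bibitem{Kra} I.~Kra, The Carath\'eodory metric on abelian Teichm\"uller disks, \emph{J. Analyse Math.} 40 (1981), 129--143.

\bibitem{Kru} S.~L.~Krushkal, Milin's coefficients, complex geometry of Teichm\"uller spaces and variational calculus for univalent functions, arXiv:1405.4830.

\bibitem{Kub} Y.~Kubota, On the fourth coefficient of meromorphic univalent functions, \emph{K\=odai Math. Sem. Rep.} 26 (1974/75), 267--288.

\bibitem{Kue} R.~K\"uhnau, Zu den Grunskyschen Coeffizientenbedingungen, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 6 (1981), 125--130.

\bibitem{Leh} O.~Lehto, \emph{Univalent Functions and Teichm\"uller Spaces}, Springer, 1987.

\bibitem{LS} K.~Lin and W.~Su, The Carath\'eodory metric on Teichm\"uller space of genus two surface, arXiv:2602.09751.

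\bibitem{LM} Y.~Lin and V.~Markovic, Carath\'eodory metrics on Teichm\"uller spaces, arXiv:2603.21037.

\bibitem{Mar} V.~Markovic, Carath\'eodory's metrics on Teichm\"uller spaces and $L$-shaped pillowcases, \emph{Duke Math. J.} 167 (2018), 497--535.

\bibitem{RS} O.~Roth and S.~Schlei{\ss}inger, Rogosinski's lemma for univalent functions, hyperbolic Archimedean spirals and the Loewner equation, arXiv:1311.0677.

\bibitem{Sch} M.~Schiffer, Sur un probl\`eme d'extr\'emum de la repr\'esentation conforme, \emph{Bull. Soc. Math. France} 66 (1938), 48--55.

\end{thebibliography}

\end{document}
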